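# Uncertainty Quantification for Bayesian Optimization with an Unknown Covariance Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence statements in Bayesian optimization are computed from the covariance function of a Gaussian process prior, and they can fail when this function is misspecified. We show that it need not be specified at all. We construct one uniform confidence band that is valid for every stationary Gaussian prior, with or without observation noise. Up to logarithmic factors in its width and in the number of evaluations, it is as narrow as the best band available to a user who knows the covariance. No parametric form, smoothness or isotropy is assumed. A sequential version gives confidence regions for the maximum point and the maximum value. For a nonparametric class containing all Matérn, Gaussian and rational quadratic covariances, it certifies accuracy $\epsilon$ with a number of noise-free evaluations that is polylogarithmic in $1/\epsilon$.

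## 1 INTRODUCTION

An optimizer of an expensive function should report how far its answer may be from the optimum. Bayesian optimization offers a way to do so. The objective is regarded as a realization of a stationary Gaussian process $Z$, and the conditional law of $Z$ describes what remains unknown after the evaluations.

Tuo and Wang (2022) proved a uniform error bound under sequential sampling and derived confidence regions for the maximum point $x_{max}$ and the value $Z(x_{max})$. Later work developed stopping rules (Wilson, 2024; Wang, Wang and Wei, 2026) and sharp orders for posterior bands (Zheng, 2026). All these guarantees require the true covariance function. In the experiments of Tuo and Wang, coverage fell below the nominal level when a rational quadratic kernel was applied to a Matérn process. They left robust uncertainty quantification as an open problem.

Existing remedies retain a covariance model. The theory of misspecified kriging assumes a relation between the true and the imposed spectral densities (Stein, 1999; Wang, Tuo and Wu, 2020; Tuo and Wang, 2020). Other work tunes the parameters of a given family (Bull, 2011; Berkenkamp et al., 2019; Wang, 2026), or issues certificates after a model has been selected (Tavory and Cohen, 2026). Wang, Kim and Kaelbling (2018) learn an arbitrary prior, but from many independent realizations.

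In this work there is a single realization, and its covariance is an arbitrary stationary one. We prove three results.

1. There is a confidence band, valid for all stationary Gaussian processes, whose width and cost are optimal for each of them up to logarithmic factors (Theorem 3.1).
2. For every such process, the nearly optimal points lie in a small ball around $x_{max}$, measured by the standard deviation of second differences (Theorem 4.1).
3. A sequential algorithm gives valid confidence regions for all such processes. Under a mild condition, its cost is polylogarithmic without noise and of order $\epsilon^{-2}$, up to logarithms, with noise (Theorem 4.2).

To our knowledge, no earlier confidence band adapts to the class of all stationary covariances.

For deterministic smoothness classes, honest adaptive bands do not exist (Low, 1997). They become possible under self-similarity assumptions (Giné and Nickl, 2010), which draws from certain Gaussian priors satisfy (Szabó et al., 2015). Here stationarity alone supplies a substitute for self-similarity. The closest result on sampling is that of Avron et al. (2019), who found, in one dimension, a single design that is nearly optimal for all spectral measures. Their reconstruction uses the kernel, and their error is measured in mean square. Meyer and Musco (2020) extended this approach to hyperparameter tuning.

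Our estimator refines a residual in rounds, as sparse Fourier algorithms do (Indyk and Kapralov, 2014; Nakos et al., 2019). The guarantees of those algorithms lose the square root of the sparsity when converted to uniform error. We avoid this loss by combining the random sign argument of Salem and Zygmund (1954) with bias reduction by Taylor expansion over independent batches, a device from functional estimation (Koltchinskii and Li, 2023).

Section 2 gives the setting. Sections 3 and 4 treat nonadaptive and sequential designs, and Section 5 discusses limitations. The proofs are in the Appendix.

## 2 PRELIMINARIES

### 2.1 Gaussian Process Regression

Let $Z$ be a centered Gaussian process on $\mathbb R^d$ with
$$\operatorname{Cov}(Z(x),Z(x'))=\int e^{i\xi^T(x-x')}\,S(d\xi).$$
The spectral measure $S$ is unknown. It ranges over the class $\mathcal S$ of **all** symmetric measures of total mass $\sigma^2\le1$. An evaluation at $x$ returns $Z(x)+\tau\varepsilon$, where the errors $\varepsilon$ are independent standard normal variables and $\tau\in[0,1]$ is known. The case $\tau=0$ is included. The bound $\sigma\le1$ only asks for some upper bound on the variance, since rescaling by an overestimate affects only the logarithms below.

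The domain is $\Omega=\{0,1/M,\ldots,1-1/M\}^d$, where $M$ is an arbitrarily large power of two. Given $\epsilon,\delta\in(0,1/2]$, put
$$L=\lceil C_0\log(2M/(\epsilon\delta))\rceil .$$
The constants $c,C,C_0,C_1,C_*$ depend only on $d$, and $C_0$ is chosen last and sufficiently large.

Our benchmark is the accuracy of Gaussian process regression with the true covariance and the best design:
$$w_n^2=\min_{x_1,\ldots,x_n\in\Omega}\ \max_{x\in\Omega}\operatorname{Var}\big(Z(x)\mid \text{evaluations at }x_1,\ldots,x_n\big).$$

**Proposition 2.1.** *Suppose a sequential procedure, which may depend on $S$, makes at most $n$ evaluations and returns $(\hat Z,\rho)$ with $\mathbb P(\max_\Omega|Z-\hat Z|\le\rho)\ge1-\delta$. Then $\mathbb P(\rho\ge w_n/2)\ge1-2\delta$.*

*Proof.* Given the data, $Z$ has the usual Gaussian posterior for the realized design. Thus some $Z(x)$ has conditional standard deviation at least $w_n$. On $\{\rho<w_n/2\}$, the band misses it with conditional probability at least $1/2$. ∎

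### 2.2 Bayesian Optimization

Let $x_{max}$ be a measurable choice of maximizer of $Z$ on $\Omega$. We seek a region $CR$ containing $x_{max}$ and an interval $CI$ containing $Z(x_{max})$. They must be computed without $S$ and have joint coverage at least $1-\delta$ for every $S\in\mathcal S$.

**Remark 2.1.** The grid is not essential. Suppose $\int\|\xi\|_1S(d\xi)\le A_0$, which is the moment condition of Tuo and Wang (2022). Then $\operatorname{Var}(Z(x)-Z(x'))\le2A_0\|x-x'\|$. By the Dudley and Borell–TIS inequalities, with probability at least $1-\delta$ the oscillation of $Z$ on every mesh cell is at most $C\sqrt{(A_0/M)\log(2M/\delta)}$. Taking $M$ large extends our confidence statements to $[0,1]^d$, and $A_0$ enters only through $L$.

## 3 UNCERTAINTY QUANTIFICATION UNDER NONADAPTIVE DESIGNS

We begin with a random design that can be drawn before any evaluation is made. It is also the building block of Section 4.

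### 3.1 Uniform Error Bound

**Theorem 3.1.** *For every $n\ge1$, Algorithm 1 below makes at most $CL^{6d+8}n$ evaluations in $\Omega$ and returns a function $\hat Z$ and a radius $\rho$. For every $S\in\mathcal S$, the following hold jointly with probability at least $1-\delta$.*

1. $\max_{x\in\Omega}|Z(x)-\hat Z(x)|\le\rho$.
2. $\rho\le CL^{d+3/2}w_n+C\tau/\sqrt n+\epsilon$.

By Proposition 2.1, only the logarithmic factors and the last two terms could be improved. The tolerance $\epsilon$ affects the cost only logarithmically. Also, $w_n^2\ge\sigma^2\tau^2/(\tau^2+n\sigma^2)$, so $\tau/\sqrt n\le\sqrt2\,w_n$ whenever $\sigma\ge\tau/\sqrt n$.

For a Matérn process of smoothness $\nu$, the width is, up to logarithms, $n^{-\nu/d}$ without noise and $n^{-\nu/(2\nu+d)}$ with noise. The same procedure adapts to anisotropy, hidden periodicities, narrow spectral bands and singular spectra.

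### 3.2 Uncertainty Quantification

Define
$$CR=\{x\in\Omega:\hat Z(x)\ge\max\hat Z-2\rho\},\qquad CI=[\max\hat Z-\rho,\ \max\hat Z+\rho].$$

**Corollary 3.1.** *For every $S\in\mathcal S$, with probability at least $1-\delta$, we have $x_{max}\in CR$ and $Z(x_{max})\in CI$, and every point of $CR$ has value within $4\rho$ of the maximum.*

For $\tau>0$, sampling at the largest posterior variance gives $w_n^2\le2\gamma_n/(n\log(1+\tau^{-2}))$, where $\gamma_n$ is the maximum information gain of the true covariance (Srinivas et al., 2010). The familiar optimization error $\sqrt{\gamma_n/n}$ is therefore attained and certified, up to logarithms, without knowledge of the kernel.

The proof also gives a statement about deterministic functions.

**Corollary 3.2.** *There is a set $\mathcal B$ of functions on $\Omega$, not depending on $S$, such that $\mathbb P(Z\in\mathcal B)\ge1-\delta$ for all $S\in\mathcal S$. For each fixed objective $f\in\mathcal B$, the band covers $f$ with probability at least $1-\delta$ over the design and the noise.*

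### 3.3 Constructing the Band

In this subsection and in Appendices B and C, we rescale so that $\Omega=\{0,\ldots,M-1\}^d$.

**Windows.** For a center $z\in\Omega$, put $P_i=2\min(z_i,M-1-z_i)+1$ and
$$Q=\{x\in\mathbb Z^d:|x_i-z_i|<P_i/2\text{ for all }i\}\subset\Omega,\qquad W(x)=\prod_{i=1}^d\operatorname{sinc}^{2L}\Big(\frac{2\pi(x_i-z_i)}{P_i}\Big),$$
where $\operatorname{sinc}v=(\sin v)/v$. The *core* of the window is the set where $|x_i-z_i|\le P_i/(4\pi\sqrt L)$ for all $i$. On the core $W\ge2^{-d}$, because $\operatorname{sinc}v\ge1-v^2/6$.

In one coordinate, each dyadic range of distances from the boundary is covered by $C\sqrt L$ cores. We can therefore fix at most $CL^{3d/2}$ windows whose cores cover $\Omega$.

**Coefficients.** Equip $Q$ with the uniform probability measure. The functions
$$e_\omega(x)=\cos(\omega^Tx)+\sin(\omega^Tx),\qquad \omega_i\in\tfrac{2\pi}{P_i}\{0,\ldots,P_i-1\},$$
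form an orthonormal basis and are bounded by $\sqrt2$. We estimate $F=WZ=\sum_\omega\theta_\omega e_\omega$ on $Q$.

**Thresholding.** Let $s$ be the indicator of $[3/2,\infty)$ convolved $L+1$ times with the uniform density on $[-\frac1{2L+2},\frac1{2L+2}]$. Put $\psi_t(v)=v\,s(|v|/t)$. Then $\psi_t$ is odd, vanishes for $|v|\le t$, and equals $v$ for $|v|\ge2t$. Since $|s^{(q)}|\le(2L+2)^q$,
$$|v-\psi_t(v)|\le\min(|v|,2t),\qquad |\psi_t^{(q)}|\le t(10L/t)^q\quad(1\le q\le L).\tag{1}$$

Finally, for a large integer $C_1$, set
$$H=\sqrt{8L(8L+1)^d},\qquad \kappa=e^{-L/2},\qquad b=C_1L^{3d+5}n,$$
$$\rho_j=2^{1-j}\sqrt L,\qquad \eta_j=4(\rho_j+\tau)\sqrt{L/b},\qquad t_j=40L\eta_j .$$

**Algorithm 1: BAND$(\Omega,n,\epsilon,\delta)$.** For each window, start from $\hat F=\sum_\omega\hat\theta_\omega e_\omega=0$. For $j=0,\ldots,L-1$, put $t=t_j$ and do the following.

1. For each $i=0,\ldots,L-1$, evaluate at a fresh batch of $b$ independent uniform points $X$ of $Q$, with responses $Y$. Compute
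$$\theta^{(i)}_\omega=\hat\theta_\omega+\frac1b\sum_{(X,Y)}\big(W(X)Y-\hat F(X)\big)e_\omega(X).$$
2. Let $k=\#\{\omega:|\theta^{(0)}_\omega|>t/2\}$ and $\hat F^+=\sum_\omega\hat\theta^+_\omega e_\omega$, where
$$\hat\theta^+_\omega=\sum_{q=0}^{L-1}\frac{\psi_t^{(q)}(\theta_\omega^{(0)})}{q!}\prod_{i=1}^q\big(\theta^{(i)}_\omega-\theta^{(0)}_\omega\big).$$
3. Draw $\lceil6H^2L\rceil$ fresh uniform points of $Q$, and average $b$ evaluations at each to obtain $\bar Y$. Let $V$ be the largest value of $|W\bar Y-\hat F^+|$ at these points.
4. If $8H(V+t\sqrt{k+1})+2\kappa\le\rho_j/2$, accept the round and replace $\hat F$ by $\hat F^+$. Otherwise stop, and give the window radius $\rho_j$.

A window that passes all rounds has radius $\rho_L$.

**Output:** $\hat Z(x)=\hat F(x)/W(x)$, from any window whose core contains $x$, and $\rho$ equal to $2^d$ times the largest radius.

The construction rests on two facts. If some design with $n$ points is accurate, then only about $n$ coefficients $\theta_\omega$ can be large. The remaining coefficients have essentially random signs, so their sum cannot hide a tall, narrow peak, and a few random points reveal its size. Plugging estimated coefficients into $\psi_t$ could create biases that add up at a single point. Step 2 removes these biases.

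## 4 UNCERTAINTY QUANTIFICATION UNDER SEQUENTIAL SAMPLING

To locate a maximum, high accuracy is needed only where the function is large. Sequential sampling can therefore be far cheaper than a global band.

### 4.1 Methodology

Let $\epsilon_j=2^{-j}$, and let $J$ be the first index with $\epsilon_J\le\epsilon/4$. Algorithm 1 applies to any dyadic subcube of $\Omega$, including a single point.

**Algorithm 2: Confidence regions for $x_{max}$ and $Z(x_{max})$.** Set $\Omega_0=\Omega$. For $j=0,\ldots,J$, do the following.

1. Take budgets $B=1,2,4,\ldots$ in turn. For each dyadic side length, let $N$ be the number of cubes of that size meeting $\Omega_j$. If $N\le B$, run BAND on each of these cubes with $n=\lfloor B/N\rfloor$, tolerance $\epsilon_J/2$ and failure probability $\delta/(4(J+1)M^dn^2)$.
2. End the stage as soon as all cubes of one size return a radius at most $\epsilon_j$. Their estimates define $\hat Z_j$ on $\Omega_j$.
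3. Put $\hat z_j=\max_{\Omega_j}\hat Z_j$ and $\Omega_{j+1}=\{x\in\Omega_j:\hat Z_j(x)\ge\hat z_j-2\epsilon_j\}$.

**Output after stage $j$:** $CR_j=\Omega_{j+1}$ and $CI_j=[\hat z_j-\epsilon_j,\ \hat z_j+\epsilon_j]$.

### 4.2 Theory

The cost depends on the shape of the set of nearly optimal points. Bounds on this set are known for Brownian motion (Grill et al., 2018) and for smooth priors (de Freitas et al., 2012; Zheng, 2026). The next theorem covers every stationary prior. Define
$$D(u)^2=\operatorname{Var}\big(Z(u)-2Z(0)+Z(-u)\big).$$

**Theorem 4.1.** *For every $S\in\mathcal S$ and $R\ge a\ge\epsilon/8$,*
$$\mathbb P\big(\exists x\in\Omega:\ Z(x)\ge Z(x_{max})-a,\ \ D(x-x_{max})>R\big)\le13L^{7/2}a/R .$$

The function $D$ is the right measure of distance here. If $x_{max}\pm u\in\Omega$, then $Z(x_{max})-Z(x_{max}+u)$ is at most the absolute second difference at $x_{max}$ with step $u$. With high probability, that is at most $C\sqrt L\,D(u)$ for all such $u$.

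**Condition 4.1.** There are $A\ge1$ and $\alpha>0$ such that $D(u')\le A(\|u'\|/\|u\|)^\alpha D(u)$ whenever $0<\|u'\|\le\|u\|\le\sqrt d$.

On bounded sets, $D(u)\asymp\|u\|^2$ for Gaussian and rational quadratic covariances. For Matérn covariances, $D(u)\asymp\|u\|^{\min(\nu,2)}$, with a logarithmic correction at $\nu=2$. All of them satisfy the condition, whatever their length scales. The algorithm uses neither $A$ nor $\alpha$.

**Theorem 4.2.** *For every $S\in\mathcal S$, there is an event of probability at least $1-\delta$ on which Algorithm 2 terminates and the following hold.*

1. *For all $j\le J$, we have $x_{max}\in CR_j$ and $Z(x_{max})\in CI_j$. Every point of $CR_J$ has value within $\epsilon$ of the maximum.*
2. *If $w_n+\tau/\sqrt n\le c\,\epsilon L^{-d-3/2}$, at most $CL^{6d+10}n$ evaluations are made.*
3. *Suppose Condition 4.1 holds and $p\in(0,1)$. Outside a further event of probability at most $p$, the number of evaluations is at most*
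$$CL^{6d+10}\big(CAL^{d+6}/p\big)^{d/\alpha}\big(1+\tau^2/\epsilon^2\big).$$

Part 1 holds simultaneously over the stages, so the user may stop by any rule. Condition 4.1 concerns only the cost, and the regions remain valid when it fails.

## 5 CONCLUSIONS AND DISCUSSION

For stationary Gaussian priors, knowing the covariance improves uniform confidence bands by at most logarithmic factors. Valid confidence regions for the optimum can also be obtained without it.

Several limitations remain. The powers of $L$ are large and grow with $d$, and a direct implementation takes time polynomial in $|\Omega|$. The results concern the number of evaluations, and we report no numerical study. Part 3 of Theorem 4.2 does not compare Algorithm 2 with the best optimizer for every covariance, and that comparison is open.

Unlike the method of Tuo and Wang (2022), ours chooses its own design. Some control of the design is necessary for informative bands: on a lattice of spacing $h$, a process of period $h$ looks like a constant. Adapting to arbitrary designs would require a smaller class of covariances.

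## A PROBABILITY INEQUALITIES

We use the following standard facts (Boucheron et al., 2013).

**(A1) Bernstein's inequality.** Let $X_1,\ldots,X_b$ be i.i.d. with $\mathbb E|X_1|^q\le\frac{q!}2v\lambda^{q-2}$ for all integers $q\ge2$. With probability at least $1-2e^{-L}$, their average is within $\sqrt{2vL/b}+\lambda L/b$ of its mean.

**(A2) Random signs.** If the $X_i$ are independent and symmetric, then $|\sum X_i|\le(2L\sum X_i^2)^{1/2}$ with probability at least $1-2e^{-L}$. This is Hoeffding's inequality conditional on the $|X_i|$.

**(A3) Gaussian vectors.** A centered Gaussian vector $X\in\mathbb R^N$ satisfies $\|X\|\le3(L\,\mathbb E\|X\|^2)^{1/2}$ with probability at least $1-e^{-L}$. Moreover, $\mathbb E\max_iX_i\le(2\log N\cdot\max_i\mathbb EX_i^2)^{1/2}$.

By the choice of $C_0$, any fixed polynomial in $L,M,1/\epsilon,1/\delta$ that occurs below is at most $e^{L/8}$.

## B SPECTRAL PROPERTIES OF STATIONARY PROCESSES

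Partition $[0,2\pi)^d$ into $M^d$ cubes of side $2\pi/M$, and extend each periodically to $\mathbb R^d$. We call the resulting sets *cells*.

**Lemma B.1.** *There is a constant $C_*\ge1$ such that, for every $S$ and $n$, some union $\Xi$ of $m$ cells satisfies*
$$S(\Xi^c)\le4w_n^2,\qquad m\le C_*n,\qquad \tau^2m\le C_*nw_n^2 .$$

*Proof.* Use the uniform probability measure on $\Omega$, and write $\chi_\xi(x)=e^{i\xi^Tx}$. If $\xi_1,\ldots,\xi_m$ lie in distinct cells, the large sieve inequality states that
$$\sum_l|\langle g,\chi_{\xi_l}\rangle|^2\le C\|g\|_2^2\quad\text{for all }g.\tag{2}$$
We recall the argument of Gallagher (1967). Put $\hat g(\xi)=\langle g,\chi_\xi\rangle$. The one-dimensional Sobolev inequality, applied in each coordinate, bounds the supremum of $|\hat g|^2$ on a cell by $C$ times the cell average of $\sum_{r\in\{0,1\}^d}M^{-2|r|}|\partial^r\hat g|^2$. Summing over cells and applying Parseval's identity gives (2).

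For an optimal design, write the posterior mean as $\sum_ia_i(x)Y_i$. Averaging its error variance over $\Omega$ gives
$$\int\Big\|\chi_\xi-\sum_i\chi_\xi(x_i)a_i\Big\|_2^2S(d\xi)+\tau^2\sum_i\|a_i\|_2^2\le w_n^2.\tag{3}$$
Call $\xi$ good if the norm in the integral is at most $1/2$. Let $\Xi$ be the union of the cells containing a good point. Then $S(\Xi^c)\le4w_n^2$. Choose one good point $\xi_l$ in each of these $m$ cells.

The projection of $\chi_{\xi_l}$ on the span of the $a_i$ has squared norm at least $3/4$. Applying (2) to an orthonormal basis of this span gives $3m/4\le Cn$.

By the Cauchy–Schwarz inequality, we also have
$$\frac14\le\Big|\sum_i\chi_{\xi_l}(x_i)\langle a_i,\chi_{\xi_l}\rangle\Big|^2\le n\sum_i|\langle a_i,\chi_{\xi_l}\rangle|^2 .$$
Summing over $l$ and using (2) and (3) gives $\tau^2m/4\le Cnw_n^2$. ∎

Now fix a window, let $N=|Q|$, and write $T_tF=\sum_\omega\psi_t(\theta_\omega)e_\omega$.

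**Lemma B.2.** *Let $\Xi$ be a fixed union of $m$ cells with $S(\Xi^c)\le w^2$. Outside an event of probability at most $CL^{d+1}Ne^{-L}$, the following hold.*

1. *We have $\|F\|_\infty\le\rho_0$, and for each $t\in\{t_0,\ldots,t_{L-1}\}$,*
$$\|F-T_tF\|_\infty\le H\|F-T_tF\|_2+\kappa.\tag{4}$$
2. *For a deterministic set $\mathcal K$ of at most $CL^dm$ frequencies,*
$$\Big(\sum_{\omega\notin\mathcal K}\theta_\omega^2\Big)^{1/2}\le6\sqrt L\,w+\kappa .$$

*Proof.* The bound on $\|F\|_\infty$ follows from $\sigma\le1$ and a union bound.

**Step 1: Removing the truncation.** Define
$$\theta'_\omega=N^{-1}\sum_{x\in\mathbb Z^d}W(x)Z(x)e_\omega(x).$$
The coefficient $\theta_\omega$ is the same sum restricted to $Q$. Since $|\operatorname{sinc}v|\le1/|v|$, we have $\sum_{x\notin Q}W(x)\le CN\pi^{-2L}$. Hence $\mathbb E\max_\omega|\theta_\omega-\theta'_\omega|\le C\pi^{-2L}$. By Markov's inequality, outside probability $Ce^{-L}$,
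$$\max_\omega|\theta_\omega-\theta'_\omega|\le e^{-L}.\tag{5}$$

**Step 2: Independence.** We have $\mathbb E\,\theta'_\omega\theta'_{\omega'}=\int g_\omega\overline{g_{\omega'}}\,dS$, where
$$g_\omega(\xi)=N^{-1}\sum_{x\in\mathbb Z^d}W(x)e_\omega(x)e^{i\xi^Tx}.$$
The Fourier transform of $W$ is supported in the box $\{|\xi_i|\le4\pi L/P_i\text{ for all }i\}$. By Poisson summation, $g_\omega$ vanishes outside the translates of this box by $\pm\omega+2\pi\mathbb Z^d$.

Each such support meets at most $2(8L+1)^d$ supports, including itself. Greedy coloring divides the frequencies into at most $2(8L+1)^d$ classes, within each of which the supports are disjoint. Within a class, the $\theta'_\omega$ are therefore independent centered Gaussian variables.

**Step 3: Proof of (4).** The function $\phi(v)=v-\psi_t(v)$ is odd and deterministic. Thus (A2) applies, within each class, to the variables $\phi(\theta'_\omega)e_\omega(x)$. Take a union bound over classes, thresholds and $x\in Q$. Summing over the classes by the Cauchy–Schwarz inequality gives
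$$\Big|\sum_\omega\phi(\theta'_\omega)e_\omega(x)\Big|\le H\Big(\sum_\omega\phi(\theta'_\omega)^2\Big)^{1/2}.$$
By (1), $\phi$ is $11L$-Lipschitz. By (5), replacing $\theta'$ with $\theta$ changes the two sides by at most $CHLNe^{-L}\le\kappa$ in total. This proves (4).

**Step 4: Sparsity.** Let $\mathcal K$ consist of the frequencies whose supports meet $\Xi$. Since $P_i\le M$, each cell meets at most $CL^d$ supports. Hence $|\mathcal K|\le CL^dm$.

For fixed $\xi$, the numbers $g_\omega(\xi)$ are the coefficients of the periodization of $W\chi_\xi$ onto $Q$. This periodization is bounded by $1+CN\pi^{-2L}\le2$, so $\sum_\omega|g_\omega(\xi)|^2\le4$. It follows that
$$\mathbb E\sum_{\omega\notin\mathcal K}(\theta'_\omega)^2\le4S(\Xi^c)\le4w^2 .$$
Now apply (A3) and (5). ∎

## C PROOF OF THEOREM 3.1

We first analyze one round. Write $\eta=\eta_j$ and $t=t_j$.

**Lemma C.1.** *Condition on $Z$ and on the earlier rounds, and suppose that $\|F-\hat F\|_\infty\le\rho_j$. Outside conditional probability $CLNe^{-L}$, we have $\max_{i,\omega}|\theta^{(i)}_\omega-\theta_\omega|\le\eta$, and*
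$$k\le b/L\quad\text{implies}\quad\|\hat F^+-T_tF\|_\infty\le2t\sqrt k.\tag{6}$$

*Proof.* Let $K$ be a function determined before a batch is drawn, with $\|K\|_2\le a$ and $\|K\|_\infty\le a\sqrt{2b/L}$. The $q$th absolute moment of $(W(X)Y-\hat F(X))K(X)$ is at most $q!\,(\rho_j+\tau)^qa^2\|K\|_\infty^{q-2}$. By (A1), outside probability $2e^{-L}$,
$$\Big|\frac1b\sum_{(X,Y)}\big(W(X)Y-\hat F(X)\big)K(X)-\langle F-\hat F,K\rangle\Big|\le a\eta.\tag{7}$$
Taking $K=e_\omega$ proves the first claim.

For each frequency, put $u=\theta_\omega-\theta^{(0)}_\omega$ and $u_i=\theta^{(i)}_\omega-\theta^{(0)}_\omega$. We use the identity
$$u_1\cdots u_q-u^q=\sum_{i=1}^qu_1\cdots u_{i-1}(u_i-u)u^{q-i}.$$
Together with Taylor's theorem, it gives
$$\hat\theta^+_\omega-\psi_t(\theta_\omega)=\sum_{i=1}^{L-1}c_{i\omega}\big(\theta^{(i)}_\omega-\theta_\omega\big)+r_\omega,\qquad c_{i\omega}=\sum_{q=i}^{L-1}\frac{\psi_t^{(q)}(\theta^{(0)}_\omega)}{q!}\,u_1\cdots u_{i-1}u^{q-i}.$$
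On the event of the first claim, $|u|\le\eta$ and $|u_i|\le2\eta$. Since $t=40L\eta$, (1) yields
$$|c_{i\omega}|\le40L\,2^{-i},\qquad|r_\omega|\le4^{-L}t .$$
If $|\theta^{(0)}_\omega|\le t/2$, then $c_{i\omega}=0$. In that case $|\theta_\omega|\le t$, so $r_\omega=0$ as well. Thus at most $k$ frequencies contribute.

Given $Z$, the coefficients $c_{i\omega}$ are determined before batch $i$ is drawn. When $k\le b/L$, we may therefore apply (7) to that batch, for each $x\in Q$, with
$$K=\sum_\omega c_{i\omega}e_\omega(x)e_\omega,\qquad a=\sqrt{2k}\,\max_\omega|c_{i\omega}| .$$
Take a union bound over $x$ and $i$, and sum over $i$. The linear terms contribute at most $40L\eta\sqrt{2k}=t\sqrt{2k}$ to $|\hat F^+(x)-T_tF(x)|$. The remainders contribute at most $\sqrt2\,k\,4^{-L}t\le t\sqrt k/2$. This proves (6). ∎

**Proposition C.2.** *Suppose a fixed union $\Xi$ of $m\le C_*n$ cells satisfies $S(\Xi^c)\le w^2$. With probability at least $1-\delta$, Algorithm 1 covers $Z$ and*
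$$\rho\le C\Big(L^{d+3/2}w+\tau\sqrt{(m+1)/n}\Big)+\epsilon.\tag{8}$$

*Proof.* Fix a window and work on the event of Lemma B.2. By the definition of $t$,
$$t\sqrt{k+1}\le\rho_j\quad\text{implies}\quad k\le b/L.\tag{9}$$

**Step 1: Coverage.** We show by induction that $\|F-\hat F\|_\infty\le\rho_j$ at the start of round $j$. This holds for $j=0$.

Let $G=F-\hat F^+$. If $k\le b/L$, then (4) and (6) give
$$\|G\|_\infty\le H\|G\|_2+E,\qquad E=4Ht\sqrt k+\kappa .$$
Suppose $\|G\|_\infty>2E$. Then $\|G\|_\infty\le2H\|G\|_2$. The proportion of points at which $|G|\ge\|G\|_2/2$ is at least
$$\tfrac34\|G\|_2^2/\|G\|_\infty^2\ge3/(16H^2).$$
The validation points are independent of $G$, so they miss this set with probability at most $e^{-L}$. Also, outside probability $CH^2Le^{-L}$, all averaged validation errors are at most $\eta$. Consequently, whenever $k\le b/L$,
$$\|G\|_\infty\le\max\{2E,\,4H(V+\eta)\}\le8H\big(V+t\sqrt{k+1}\big)+2\kappa .$$
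If the round is accepted, then $k\le b/L$ by (9), and so $\|G\|_\infty\le\rho_{j+1}$. This completes the induction. Division by $W\ge2^{-d}$ proves coverage on the core.

**Step 2: Width.** Put
$$v=6\sqrt L\,w+\kappa,\qquad U=v+t\sqrt{|\mathcal K|+1}.$$
Each frequency counted by $k$ has $|\theta_\omega|>t/4$. Hence $t\sqrt{k+1}\le4U$. By (1), $\|F-T_tF\|_2\le2U$.

Suppose that
$$240H^2U+20H\kappa\le\rho_j.\tag{10}$$
Then (9) applies, and (4) and (6) give
$$V\le\|G\|_\infty+\eta\le11HU+\kappa .$$
The statistic in Step 4 of Algorithm 1 is then at most $120H^2U+10H\kappa\le\rho_j/2$. Thus (10) forces acceptance.

The definitions of $H$, $t$ and $b$ give
$$240H^2t\sqrt{|\mathcal K|+1}\le CC_1^{-1/2}(\rho_j+\tau)\sqrt{\frac{m+1}n}\le\frac{\rho_j}2+\tau\sqrt{\frac{m+1}n}$$
when $C_1$ is large, because $m\le C_*n$. A window can therefore stop at round $j$ only if
$$\rho_j\le480H^2v+2\tau\sqrt{(m+1)/n}+40H\kappa .$$
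If it passes all rounds, its radius is $\rho_L\le\kappa$. Since $H^2\le CL^{d+1}$ and $CH^2\kappa\le\epsilon$, we obtain (8).

Over all windows and rounds, the exceptional probabilities total at most $CL^CM^de^{-L}\le\delta$. ∎

Combining Proposition C.2 with Lemma B.1 proves both parts of Theorem 3.1. There are at most $CL^{3d/2}$ windows, $L$ rounds per window and $CL^{d+2}b$ evaluations per round. The total is at most $CL^{6d+8}n$.

Corollary 3.1 follows directly from coverage. For Corollary 3.2, let $\mathcal B$ be the set of functions satisfying part 1 of Lemma B.2 for every window. Step 1 above used no other property of $Z$. ∎

## D PROOF OF THEOREM 4.1

We add an independent Gaussian perturbation to $Z$, a standard way to study near-maxima (Chatterjee, 2014). To construct it we use dissociated sets (Tao and Vu, 2006).

Put $h_u(\xi)=|e^{i\xi^Tu}-1|$. Then
$$h_{u+u'}\le h_u+h_{u'},\qquad h_{-u}=h_u,\qquad D(u)=\|h_u^2\|_{L^2(S)}\le4 .$$
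We may assume $R<4$.

**Step 1: A common majorant.** For $r>0$, let $B_r=\{u\in\Omega-\Omega:D(u)\le r\}$. Choose a maximal subset $\{u_1,\ldots,u_q\}$ of $B_r$ whose $2^q$ subset sums are distinct. Counting lattice points gives $2^q\le(2qM+1)^d$, so $q\le L$.

By maximality, each $u\in B_r$ is a combination of the $u_i$ with coefficients in $\{-1,0,1\}$. Thus $G_r=\sum_ih_{u_i}$ satisfies
$$h_u\le G_r\quad(u\in B_r),\qquad\|G_r^2\|_{L^2(S)}\le L^2r .$$

Let $r$ run through $2R,4R,\ldots$, up to the first value that is at least $4$. There are at most $L$ such values. Define the bounded, even, nonnegative function
$$\varphi=\frac{2a^2}R\sum_r\frac{G_r^2}r,\qquad\text{so that}\qquad\|\varphi\|_{L^2(S)}\le\frac{2L^3a^2}R .$$
If $u\in\Omega-\Omega$ and $D(u)>R$, choose $r$ with $r/2<D(u)\le r$. Then
$$\int h_u^2\varphi\,dS\ge\frac{2a^2}R\cdot\frac{D(u)^2}r\ge a^2.\tag{11}$$

**Step 2: A distant near-maximum raises the perturbed maximum.** Let $Z'$ be an independent centered stationary Gaussian process with spectral measure $\varphi S$. Evaluating at $x_{max}$ shows that
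$$\mathbb E[\max_\Omega(Z+Z')\mid Z]\ge\max_\Omega Z .$$
On the event $\mathcal E$ in the theorem, let $x$ be a point witnessing it. Then
$$\max_\Omega(Z+Z')\ge Z(x_{max})+Z'(x_{max})+\big(Z'(x)-Z'(x_{max})-a\big)_+ .$$
By (11), $Z'(x)-Z'(x_{max})$ has conditional variance at least $a^2$. A standard normal variable $\zeta$ satisfies $\mathbb E(\zeta-1)_+>1/13$. Therefore
$$\mathbb E\max_\Omega(Z+Z')-\mathbb E\max_\Omega Z\ge a\,\mathbb P(\mathcal E)/13.\tag{12}$$

**Step 3: The increase is small.** The process $Z+Z'$ has spectral measure $(1+\varphi)S$. It has the same law as $Z+\tilde Z$, where $\tilde Z$ is obtained by applying the multiplier $\sqrt{1+\varphi}-1\le\varphi/2$ to the spectral representation of $Z$. The standard deviation of $\tilde Z(x)$ is at most $L^3a^2/R$. By (A3), the left side of (12) is at most
$$\mathbb E\max_\Omega\tilde Z\le L^{7/2}a^2/R .$$
This proves the theorem. ∎

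## E PROOF OF THEOREM 4.2

Index the possible calls of BAND by the stage, the dyadic cube and $n$. Each index is used at most once, and its design and noise can be drawn in advance. For each index, apply Proposition C.2 with the deterministic choice of at most $C_*n$ cells that minimizes (8). There are at most $2M^d$ dyadic cubes, and $\sum_nn^{-2}<2$. Hence, with probability at least $1-\delta$, the conclusions hold for all possible calls. We work on this event.

**Termination.** A single point has only one frequency cell, so (8) applies to it with $m=1$ and $w=0$. Every stage therefore ends with $B\le CM^d/\epsilon^2$. In particular, the logarithmic parameter of every call that is made is at most $CL$.

**Part 1.** Suppose $x_{max}\in\Omega_j$. Since $|\hat Z_j-Z|\le\epsilon_j$ on $\Omega_j$, we have $Z(x_{max})\in CI_j$ and $x_{max}\in\Omega_{j+1}$. Moreover,
$$Z(x)\ge Z(x_{max})-4\epsilon_j\quad\text{for all }x\in\Omega_{j+1}.\tag{13}$$
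Induction proves Part 1.

**Cost of a stage.** Suppose $\Omega_j$ meets $N$ cubes of some size. Suppose also that, for these cubes, the right side of (8) is at most $\epsilon_j$ for all sample parameters at least $n$. Then the stage ends with $B\le2Nn$. Summing over side lengths and budgets, its cost is at most
$$CL^{6d+9}Nn.\tag{14}$$

**Part 2.** Use the cube $\Omega$ itself, so that $N=1$. By Lemma B.1, the right side of (8) is at most
$$C\big(L^{d+3/2}w_n+\tau/\sqrt n\big)+\epsilon_J/2 .$$
This is at most $\epsilon_J$ when $c$ is small. Now sum (14) over the $J+1\le L$ stages.

**Part 3.** Set $R_j=104L^{9/2}\epsilon_j/p$. Apply Theorem 4.1 with $a=8\epsilon_j$, and use (13). Outside an event of probability at most $p$,
$$D(x-x_{max})\le R_j\quad\text{for all }j\le J\text{ and }x\in\Omega_j .$$
For $j=0$ this is automatic, because $D\le4$.

Let $h$ be the largest norm of a vector $u\in\Omega-\Omega$ with $D(u)\le R_j$. If $h=0$, then $\Omega_j$ is a single point and $n=\lceil C(1+\tau^2/\epsilon_j^2)\rceil$ suffices.

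Otherwise $1/M\le h\le\sqrt d$. Let $\ell$ be the largest dyadic side length not exceeding $\min(h,1)$. Then $\Omega_j$ meets at most $C$ cubes of side $\ell$.

When $r\|\xi\|\ge1$, the average of $|e^{i\xi^Tu}-1|^4$ over the ball $\|u\|\le r$ is at least $c$. By Condition 4.1, for every $K\ge1$,
$$S(\|\xi\|>K/h)\le C\sup_{\|u\|\le h/K}D(u)^2\le CA^2K^{-2\alpha}R_j^2 .$$
In the original units, the frequency cells of a cube of side $\ell$ have side $2\pi/\ell$. The ball $\|\xi\|\le K/h$ meets at most $CK^d$ of them. Thus (8) applies with $m\le CK^d$ and $w\le CAK^{-\alpha}R_j$.

Choose
$$K=\big(CAL^{d+6}/p\big)^{1/\alpha},\qquad n=\big\lceil CK^d(1+\tau^2/\epsilon_j^2)\big\rceil,$$
with sufficiently large constants. The right side of (8) is then at most $\epsilon_j$. Summing (14) over the stages proves Part 3. ∎
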